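\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Per}[1]{|\partial #1|_{\G}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Constant intrinsic normal sets and a braid relation]
{Sets with constant intrinsic normal in Carnot groups of type $\star$:
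a proof by a braid relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marchi's theorem that, in a Carnot group of type
$\star$, a set with constant intrinsic normal is a vertical halfspace. A single
three-factor identity of the Heisenberg group lets us write each point of the
open vertical halfspace as a product of horizontal steps, none of which points
against the normal. The theorem then follows from Fubini's theorem. The
argument is the same in every step and involves no commutator of length greater
than three.
\end{abstract}
\subjclass[2020]{28A75, 49Q15, 22E25, 53C17}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to prove, by an elementary rearrangement of words,
the classification of sets with constant intrinsic normal in Carnot groups of
type $\star$. We first recall where the question comes from.

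De Giorgi \cite{degiorgi} derived the rectifiability of the reduced boundary
from two facts: blow-ups have constant normal, and a subset of $\R^n$ with
constant normal is a halfspace. Franchi, Serapioni \& Serra Cassano \cite{FSSC}
carried out this program in Carnot groups of step 2, and showed that the second
fact fails in the Engel group. For arbitrary Carnot groups, Ambrosio, Kleiner
\& Le Donne \cite{AKL} found a vertical halfspace among the blow-ups at almost
every point. Marchi \cite{Marchi} then introduced the groups of type $\star$,
whose first layer $V_1$ has a basis with
\[
[X_j,[X_j,X_i]]=0\qquad\text{for all } i,j.
\]
These groups can have any step, and he proved that all their constant normal
sets are vertical halfspaces (Theorem \ref{main} below).

We know of two earlier proofs. The one in \cite{Marchi} regularizes the set and
shows, layer by layer, that its vertical derivatives vanish. It takes the
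second layer from the Heisenberg case in \cite{FSSC}, treats the third by a
change of basis lemma resting on a determinant identity, and reaches the others
by induction. The second proof is due to Le Donne \& Moisala \cite{LM}, who
cover the larger class of groups of type $(\Diamond)$. It starts from the
reduction, by Bellettini \& Le Donne \cite{BL2}, to the closed semigroup
generated by a horizontal halfspace. The tangent wedge of this semigroup is
shown to be a closed convex cone, invariant under the adjoint action of its
edge, and the edge is shown to be a subalgebra. A limit inside the wedge puts
the brackets $[X_i,X_j]$ in the edge, and it then remains to prove that the
edge contains the whole derived algebra. Thus both proofs have two stages:
producing invariant directions in the second layer, and propagating the
invariance to the higher layers.

The proof given here has neither stage. It rests on the identity
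\begin{equation}\label{intro_braid}
e^{aX}\,e^{Y}\,e^{bX}=e^{\frac{b}{a+b}Y}\,e^{(a+b)X}\,e^{\frac{a}{a+b}Y}
\qquad(a+b\neq0),
\end{equation}
valid when $[X,Y]$ commutes with $X$ and $Y$. Think of $X$ as crossing the
boundary of the set inwards and of $Y$ as orthogonal to the normal. On the
left, one of the two steps along $X$ may go backwards. If $a+b>0$, no step on
the right does. Now take any word in such letters whose total displacement
along $X$ is positive. We share this displacement equally among the letters of
type $Y$ and apply \eqref{intro_braid} once to each of them. All backward steps
disappear, so right multiplication by the word maps the set into itself, up to
a null set. This forces the set to be a halfspace.

Several ingredients are borrowed. Identity \eqref{intro_braid} is the braid
relation, or 3-move, of Lusztig's theory of total positivity
\cite{Lusztig,BFZ}. The passage from constant normal sets to semigroups is that
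of \cite{BL1,BL2}. The generators $X$, $Y_i$ chosen in Lemma \ref{factor} occur
in \cite{Marchi} and in \cite{LM}. What we have not seen elsewhere is the
sharing argument in that lemma, combined with \eqref{intro_braid}. We do not
reprove the more general results of \cite{LM}.

Section \ref{groups} contains the notation and the definition of type $\star$.
Section \ref{normal} contains the theorem and its complete proof. In Section
\ref{rect} we recall the known application to rectifiability, and in Section
\ref{role} we isolate what the proof requires of the group.

\section{Carnot groups of type $\star$}\label{groups}

The following background is standard; see \cite{BLU}.

\begin{definition}[Carnot group]
A Carnot group of step $\kappa$ is a connected, simply connected Lie group $\G$
whose Lie algebra of left invariant vector fields is decomposed as
$\g=V_1\oplus\dots\oplus V_\kappa$, where $V_\kappa\ne\{0\}$,
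$[V_1,V_i]=V_{i+1}$ for $i<\kappa$, and $[V_1,V_\kappa]=\{0\}$.
\end{definition}

We set $m:=\dim V_1$ and fix an arbitrary inner product
$\langle\cdot,\cdot\rangle$ on $V_1$. The exponential map $Z\mapsto e^Z$ is a
diffeomorphism of $\g$ onto $\G$. It carries Lebesgue measure to a measure $dx$
that is invariant under both left and right translations. Null sets refer to
this measure.

We need one more general fact, which is Chow's theorem for groups. It holds in
every Carnot group, and we recall the usual argument for completeness.

\begin{proposition}[Chow's theorem]\label{chow}
If $Z_1,\dots,Z_r$ span $V_1$, then each point of $\G$ is a finite product of
elements $e^{tZ_i}$ with $t\in\R$.
\end{proposition}

\begin{proof}
These products form a subgroup $\Gamma$. The span of the vectors
$\Ad_\gamma Z_i$, $\gamma\in\Gamma$, contains $V_1$ and is stable under each
$\ad Z_i$, so it is $\g$. Pick a basis $T_1,\dots,T_n$ of $\g$ among these
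vectors. The products $e^{t_1T_1}\cdots e^{t_nT_n}$ lie in $\Gamma$ and, by the
inverse function theorem, fill a neighborhood of the identity. Since $\G$ is
connected, $\Gamma=\G$.
\end{proof}

\begin{definition}[Type $\star$ \cite{Marchi}]
A Carnot group is of type $\star$ if some basis $(X_1,\dots,X_m)$ of $V_1$, not
necessarily orthonormal, satisfies
\begin{equation}\label{star}
[X_j,[X_j,X_i]]=0\qquad\text{for } 1\le i,j\le m.
\end{equation}
\end{definition}

By antisymmetry, \eqref{star} says that each bracket $[X_j,X_i]$ commutes with
both $X_j$ and $X_i$.

\begin{example}[\cite{Marchi}]
Groups of step 2 satisfy \eqref{star} for any basis. The group of unipotent
upper triangular matrices of order $m+1$, which has step $m$, satisfies it for
the elementary matrices $X_i=E_{i,i+1}$, because $X_j^2=0$ and $X_jX_iX_j=0$.
\end{example}

\section{Sets with constant intrinsic normal}\label{normal}

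For a measurable set $H\subset\G$ and $W\in\g$, we write $W\one_H$ for the
distribution $\varphi\mapsto-\int_HW\varphi\,dx$.

\begin{definition}[Constant intrinsic normal]
The set $H$ has locally finite perimeter if $W\one_H$ is a Radon measure for
each $W\in V_1$. Its perimeter measure $\Per H$ is then the total variation of
$(W_1\one_H,\dots,W_m\one_H)$, where $(W_i)$ is an orthonormal basis of $V_1$.
We say that $H$ has constant intrinsic normal $\nu$, a unit vector of $V_1$, if
$\Per H\neq0$ and
\begin{equation}\label{cn}
W\one_H=\langle W,\nu\rangle\,\Per H\qquad\text{for all }W\in V_1.
\end{equation}
\end{definition}

Given a unit vector $\nu\in V_1$, define $\lambda:\G\to\R$ by
\[
\lambda(e^{Z_1+\dots+Z_\kappa}):=\langle Z_1,\nu\rangle\qquad(Z_i\in V_i).
\]
The Campbell--Hausdorff formula shows that $\lambda(xy)=\lambda(x)+\lambda(y)$.

\begin{definition}[Vertical halfspace]
A vertical halfspace with normal $\nu$ is a set that agrees, up to a null set,
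with $\{\lambda\ge c\}=e^{c\nu}\cdot\{\lambda\ge0\}$ for some $c\in\R$.
\end{definition}

Such a set $H$ is invariant under right multiplication by $\ker\lambda$. In
particular $Z\one_H=0$ for all $Z\in V_2\oplus\dots\oplus V_\kappa$, which is
the form in which the conclusion is proved in \cite{Marchi}.

\begin{theorem}[Marchi]\label{main}
In a Carnot group of type $\star$, a set with constant intrinsic normal $\nu$
is a vertical halfspace with normal $\nu$.
\end{theorem}

We prepare the proof with two algebraic lemmas. The first is the identity from
the Introduction.

\begin{lemma}[Braid relation]\label{braid}
Let $X,Y\in\g$ be such that $[X,Y]$ commutes with $X$ and $Y$. If $a,b\in\R$
and $s:=a+b\neq0$, then
\[
e^{aX}\,e^{Y}\,e^{bX}=e^{\frac bsY}\,e^{sX}\,e^{\frac asY}.
\]
\end{lemma}

\begin{proof}
In the subalgebra spanned by $X$, $Y$, $[X,Y]$ the Campbell--Hausdorff formula
reads $e^Ae^B=e^{A+B+\frac12[A,B]}$. Applying it twice, we find that each side
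equals
\[
\exp\Big(sX+Y+\frac{a-b}{2}\,[X,Y]\Big).\qedhere
\]
\end{proof}

\begin{lemma}[Factorization]\label{factor}
Let $\G$ be of type $\star$ and let $\nu\in V_1$ be a unit vector. Every
$p\in\G$ with $\lambda(p)>0$ is a finite product of elements $e^W$ with
$W\in V_1$ and $\langle W,\nu\rangle\ge0$.
\end{lemma}

\begin{proof}
Take a basis satisfying \eqref{star} and an index $j$ with
$\langle X_j,\nu\rangle\ne0$. Set
\[
X:=\frac{X_j}{\langle X_j,\nu\rangle},\qquad
Y_i:=X_i-\langle X_i,\nu\rangle X\qquad(1\le i\le m).
\]
Then $\langle X,\nu\rangle=1$ and $\langle Y_i,\nu\rangle=0$, and these vectors
span $V_1$. By \eqref{star}, the bracket $[X,Y_i]=[X,X_i]$ commutes with $X$
and $X_i$, hence with $Y_i$.

By Proposition \ref{chow} we can write
\[
p=e^{a_0X}\,e^{U_1}\,e^{a_1X}\,e^{U_2}\cdots e^{U_k}\,e^{a_kX},
\]
where $k\ge1$, each $U_l$ is a multiple of some $Y_i$, and zero exponents are
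allowed. Applying $\lambda$ gives $a_0+\dots+a_k=\lambda(p)$. We divide this
total into $k$ equal shares:
\[
s:=\frac{\lambda(p)}{k}>0,\qquad
\alpha_l:=a_0+\dots+a_{l-1}-(l-1)s,\qquad
\beta_l:=s-\alpha_l\qquad(1\le l\le k).
\]
Then $\alpha_1=a_0$, $\beta_l+\alpha_{l+1}=a_l$ for $l<k$, and $\beta_k=a_k$.
Therefore, with the factors ordered by increasing $l$,
\[
p=\prod_{l=1}^k\Big(e^{\alpha_lX}\,e^{U_l}\,e^{\beta_lX}\Big)
 =\prod_{l=1}^k\Big(e^{\frac{\beta_l}{s}U_l}\,e^{sX}\,
 e^{\frac{\alpha_l}{s}U_l}\Big),
\]
where the second equality is Lemma \ref{braid}. Since
$\langle U_l,\nu\rangle=0$ and $\langle sX,\nu\rangle=s>0$, the last product
has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ have constant intrinsic normal $\nu$; we may take $H$ to be Borel. We
claim that, for each $p$ with $\lambda(p)>0$,
\begin{equation}\label{mono}
\one_H(x)\le\one_H(xp)\qquad\text{for a.e. }x\in\G.
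\end{equation}
Right translations preserve null sets, so the points $p\in\G$ satisfying
\eqref{mono} are closed under products. By Lemma \ref{factor} it is enough to
check \eqref{mono} for $p=e^W$, with $W\in V_1$ and $\langle W,\nu\rangle\ge0$.
Let $0\le\varphi\in C_c^\infty(\G)$ and $\varphi_t(x):=\varphi(xe^{-tW})$. Then
$\partial_t\varphi_t=-W\varphi_t$, and \eqref{cn} gives
\[
\frac{d}{dt}\int_\G\one_H(xe^{tW})\,\varphi(x)\,dx
=\frac{d}{dt}\int_H\varphi_t\,dx
=\langle W,\nu\rangle\int_\G\varphi_t\,d\Per H\ge0.
\]
Comparing $t=0$ with $t=1$ proves the claim.

By \eqref{mono}, Fubini's theorem and the substitution $y=xp$, we have
$\lambda(y)\le\lambda(x)$ for almost every pair
$(x,y)\in H\times(\G\setminus H)$. Neither $H$ nor $\G\setminus H$ is null,
because $\Per H\ne0$. Hence
\[
-\infty<\esssup_{\G\setminus H}\lambda\le\essinf_H\lambda=:c<+\infty.
\]
Thus, up to null sets, $H\subset\{\lambda\ge c\}$ and
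$\G\setminus H\subset\{\lambda\le c\}$. The hyperplane $\{\lambda=c\}$ is null,
so $H=\{\lambda\ge c\}$ up to a null set.
\end{proof}

\section{Rectifiability}\label{rect}

As explained in \cite[Section 4]{Marchi}, the classification of constant normal
sets is the one point at which the blow-up and rectifiability arguments of
\cite{FSSC} need the step to be 2. With Theorem \ref{main} in its place they
give the following statement. We add nothing to that deduction, and refer to
\cite{FSSC,Marchi} for it and for the terminology.

\begin{theorem}[Blow-up and rectifiability \cite{Marchi}]
Let $E$ be a set of locally finite perimeter in a Carnot group of type $\star$
and homogeneous dimension $Q$. At each point $x$ of the reduced boundary
$\partial^*_\G E$, the blow-ups of $E$ converge in $L^1_{\mathrm{loc}}$ to the
vertical halfspace through the identity whose normal is $\nu_E(x)$. Moreover,
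$\partial^*_\G E$ is $(Q-1)$-dimensional $\G$-rectifiable.
\end{theorem}

\section{The role of the type $\star$ condition}\label{role}

This section is not needed for Theorem \ref{main}. Condition \eqref{star} was
used only to ensure that each pair $X,Y_i$ generates an abelian or Heisenberg
subgroup. The sharing argument applies equally to other subgroups through a
common horizontal line. Let $\G$ be any Carnot group, let $\nu\in V_1$ be a
unit vector, and let $S$ be the set of finite products of elements $e^W$ with
$W\in V_1$ and $\langle W,\nu\rangle\ge0$.

\begin{proposition}
Let $X\in V_1$ satisfy $\langle X,\nu\rangle=1$. Suppose that $\G$ is generated
by subgroups $\G_i$ such that $e^{\R X}\subset\G_i$ and
$\G_i\cap\{\lambda>0\}\subset S$ for each $i$. Then $\{\lambda>0\}\subset S$,
and every set with constant intrinsic normal $\nu$ is a vertical halfspace.
\end{proposition}

\begin{proof}
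Let $\lambda(p)>0$ and write $p=p_1\cdots p_k$, with each $p_l$ in some $\G_i$.
Put $s:=\lambda(p)/k$ and $c_l:=ls-\lambda(p_1\cdots p_l)$, so that
$c_0=c_k=0$. The element $q_l:=e^{-c_{l-1}X}p_l\,e^{c_lX}$ lies in the same
subgroup as $p_l$, and $\lambda(q_l)=s>0$. Hence $q_l\in S$ and
$p=q_1\cdots q_k\in S$. The last assertion follows because the proof of Theorem
\ref{main} uses the type $\star$ condition only through the inclusion
$\{\lambda>0\}\subset S$.
\end{proof}

\begin{remark}
Some hypothesis on $\G$ is necessary. In the Engel group the inclusion
$\{\lambda>0\}\subset S$ fails for some $\nu$, since that group contains a
constant normal set which is not a halfspace \cite[Example 3.2]{FSSC}.
\end{remark}

\end{document}
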